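\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Sharp asymptotics for forest fires with boundary ignitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the forest fire process without recoveries in a hexagon of side length $N$ in the triangular lattice, where each boundary vertex is ignited at rate $\zeta$. Van den Berg and Nolin showed that the probability that the center burns tends to $0$, and that it is at least $N^{-5/52-o(1)}$.

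We prove that $\frac{5}{52}$ is the true exponent. More precisely, we determine this probability up to universal constants for all $N$ and all $\zeta\in(0,\infty]$. For fixed $\zeta$, we show that it is asymptotic to a constant times the critical one-arm probability at scale $N^{12/13}$, and that the time of the giant fire has a Weibull limit law.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $\TT$ be the triangular lattice, and let $H_N$ be the hexagon formed by the vertices at graph distance at most $N$ from $0$. Each vertex of $H_N$ starts \emph{vacant} and becomes \emph{occupied} at rate $1$. Each vertex at distance $N+1$ from $0$ is ignited at rate $\zeta\in(0,\infty)$. At such a moment, the occupied cluster adjacent to it, if there is one, becomes \emph{burnt}, and it stays burnt forever. We call this cluster a \emph{fire}. For $\zeta=\infty$, a cluster burns as soon as it contains a vertex at distance $N$ from $0$. We write $\PP_N$ for the law of the process.

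This variant of the Drossel--Schwabl model \cite{DS} was studied by van den Berg and Nolin \cite{BN}, following work of Graf \cite{Gr14,Gr16} in the half-plane. Without ignitions, the configuration at time $t$ is Bernoulli site percolation with parameter $1-e^{-t}$, which is critical at $t_c=\log 2$. Let $\theta(t)$ be the probability that $0$ lies in an infinite cluster of this percolation process. Let $\pi_1(n)$ be the probability that at time $t_c$, $0$ is connected to the boundary of the square of side length $2n$ centered at $0$. By \cite{LSW}, $\pi_1(n)=n^{-5/48+o(1)}$.

Theorem 1.1 of \cite{BN} states that for fixed $\zeta$,
\[
N^{-\frac5{52}-o(1)}\le \PP_N(0\text{ is eventually burnt})\longrightarrow 0 .
\]
Its authors note that their method also gives a power-law upper bound, but with an exponent smaller than $\frac5{52}$. They also note that it allows $\zeta=\zeta_N$ to depend on $N$ if $\zeta_N\gg N^{-2/3}$. We are not aware of any later improvement.

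\subsection{Main results}

Our first result gives the order of magnitude for all values of the parameters.

\begin{theorem}\label{thm:1}
There are universal constants $c,C>0$ such that the following holds. Let $N\ge1$ and $\zeta\in(0,\infty]$, and set $z=\min(\zeta,1)$ and $M=\max(1,zN)^{12/13}$. Then
\[
c\,\pi_1(M)\le \PP_N(0\text{ is eventually burnt})\le C\,\pi_1(M).
\]
In particular, for fixed $\zeta$ this probability is $N^{-\frac5{52}+o(1)}$.
\end{theorem}

\begin{remark}
It follows that for rates $\zeta_N$ depending on $N$, the probability tends to $0$ if and only if $N\zeta_N\to\infty$.
\end{remark}

For a fixed rate we obtain an asymptotic equivalent. Let $\tau_N$ be the first time at which a fire reaches $H_{N/2}$, with $\tau_N=\infty$ if none does.

\begin{theorem}\label{thm:2}
For each $\zeta\in(0,\infty]$ there are $\kappa,\kappa'\in(0,\infty)$ such that, as $N\to\infty$,
\begin{equation}\label{eq:weibull}
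\PP_N\big(\tau_N>t_c+xN^{-9/13}\big)\longrightarrow \exp\big(-\kappa x^{13/9}\big)\qquad\text{for all }x>0,
\end{equation}
and
\begin{equation}\label{eq:equiv}
\PP_N(0\text{ is eventually burnt})\sim\Gamma\Big(\frac{57}{52}\Big)\,\theta\big(t_c+(\kappa N)^{-9/13}\big)\sim\kappa'\,\pi_1\big(N^{12/13}\big).
\end{equation}
\end{theorem}

\subsection{Discussion}

\subsubsection{The role of early fires}

The exponents have a simple heuristic explanation. At time $t_c+\ve$, about $N\ve^{4/9}$ boundary vertices belong to the giant cluster. It should therefore burn when $zN\ve^{13/9}\approx1$, and it then contains $0$ with probability about $\theta(t_c+\ve)$.

However, with probability of order up to $N^{-1/12}$, a macroscopic fire occurs much earlier, inside the critical window. Such a fire may shelter the origin from the boundary for a long time, and so make it more likely to burn in the end. Since $\frac1{12}<\frac5{52}$, this scenario cannot be discarded. We show that a long delay requires either a second early fire or a three-arm event near the boundary. This brings its contribution down to $O(N^{-1/10})$.

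\subsubsection{Connections with earlier work}

The exponent $\frac{13}{12}$ of Lemma~\ref{lem:radius} comes from \cite{Gr16,BN}. From \cite{BN} we also take the idea of counting, by a second moment, critical paths that leave the boundary and avoid the earlier fires. There these paths stay in cones, and they are used to ignite the giant cluster. Here they mainly serve as shields for a supercritical ``fuse''. We also replace cones by wider regions, which cost only a constant factor. The sharp arm estimates of Du, Gao, Li and Zhuang \cite{DGLZ} allow us to work with exact powers.

We do not treat the process with recoveries, and we do not compute $\kappa$.

\subsection{Organization of the paper}

Section~\ref{sec:perc} contains the percolation estimates. In Section~\ref{sec:fuses}, we construct a local event that forces a deep fire, whatever happens elsewhere. In Section~\ref{sec:ff}, we deal with early fires and prove Theorem~\ref{thm:1}. Theorem~\ref{thm:2} is proved in Section~\ref{sec:limit}.

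\section{Near-critical percolation in 2D}\label{sec:perc}

\subsection{Setting and notations}

We write $(a,b)$ for the vertex $a+be^{i\pi/3}$, and we call $b$ its \emph{row}. Distances are graph distances, and $|v|$ is the distance from $v$ to $0$. We let $H_n(v)=\{u:|u-v|\le n\}$ and $\partial H_n=\{u:|u|=n\}$. Lengths are rounded to integers when necessary. The half-plane $\HH$ consists of the rows $b\ge0$. Its row $0$, the \emph{axis}, is identified with $\ZZ$.

The birth times $(T_v)_{v\in\TT}$ are independent exponential variables of mean $1$. A vertex is \emph{$t$-open} if $T_v\le t$, and \emph{$t$-closed} otherwise. The words vacant, occupied and burnt are reserved for the forest fire process. We set
\[
\ell(t)=|t-t_c|^{-4/3}\in[1,\infty]\qquad(0\le t\le t_c+1).
\]

Let $A^+(m,n)=\{v\in\HH:m\le|v|\le n\}$. A \emph{crossing} of this half-annulus is a path in it from $\partial H_m$ to $\partial H_n$. A \emph{half-circuit} is a path in it from the negative to the positive half-axis. Let $\cA_t(m,n)$ be the event that there is a $t$-open crossing, and $\pi^+_t(m,n)$ its probability. We allow $n=\infty$, and we set $\pi_t^+(m,n)=1$ if $m\ge n$.

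Constants $c,C>0$ may change from line to line. They are universal until Section~\ref{sec:limit}. We write $f\asymp g$ if $cg\le f\le Cg$.

\subsection{Classical properties}

Kesten's scaling relation \cite{Ke87} and \cite[Theorem 1.3]{DGLZ} show that $\ell(t)$ is comparable to the usual characteristic length. Besides planar duality and the Harris and BK inequalities, we use the following results, for $0\le t\le t_c+1$. References for (i)--(iii) are \cite{Ke87,No}.

\begin{enumerate}[(i)]
\item \emph{RSW bounds.} A box of fixed shape and size $n$ has a $t$-open crossing with probability bounded below if $t\ge t_c$. The same holds for $t$-closed crossings if $n\le\ell(t)$. By the usual gluing, for $t\ge t_c$ and $m\le k\le n$,
\begin{equation}\label{eq:qm}
\pi_t^+(m,k/2)\,\pi_t^+(3k,n)\le C\pi_t^+(m,n).
\end{equation}

\item \emph{Exponential decay.} For $t>t_c$, a $t$-closed path joins $H_n$ to $\partial H_{2n}$ with probability at most $Ce^{-cn/\ell(t)}$. For $t<t_c$, the same holds for $t$-open paths.

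\item \emph{One arm in the plane.} For $t\ge t_c$, a $t$-open path joins $0$ to $\partial H_n$ with probability $\asymp\pi_1(n\wedge\ell(t))$. Moreover $\pi_1(m)\le C(n/m)^{1/2}\pi_1(n)$ for $1\le m\le n$.

\item \emph{Other arm events.} At time $t_c$, the probability of an open arm in the half-plane, from a fixed inner radius to a Euclidean half-circle of radius $n$, is asymptotic to a constant times $n^{-1/3}$ \cite[Theorem 1.1]{DGLZ}. Hence $\pi^+_{t_c}(m,n)\asymp(m/n)^{1/3}$ for $1\le m\le n$.

For $n\le\ell(t)$, four alternating arms go from a vertex to distance $n$ with probability at most $Cn^{-5/4}$ (\cite[Theorem 1.3]{DGLZ} and \cite[Theorem 27]{No}). Finally,
\begin{equation}\label{eq:3arm}
\PP\big(A^+(m,n)\text{ has three crossings of alternating types at time }t\big)\le C(m/n)^2 .
\end{equation}
For $n\le\ell(t)$ this is in \cite[Section 6.3]{We}. It extends to all $n$ by (ii), since both types of arms are present.

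\item \emph{Scaling limit.} Let $\lambda\ge0$, and let $Q$ be a piecewise smooth topological rectangle. The probability that $nQ$ has an open crossing at time $t_c+\lambda n^{-3/4}$ converges as $n\to\infty$. This follows from \cite[Theorem 9.5]{GPS18}, with the normalization given by \cite[Theorem 1.3]{DGLZ}.

\item \emph{Asymptotics of $\theta$.} The function $\pi_1$ is regularly varying with index $-\frac5{48}$ \cite[Proposition 4.9]{GPS13}. The ratio $\theta(t_c+\ve)/\pi_1(\ve^{-4/3})$ has a limit in $(0,\infty)$ as $\ve\searrow0$. This follows from \cite[Proposition 2.8 and Section 2.5]{BKN}, again with \cite[Theorem 1.3]{DGLZ}. In particular, $\ve\mapsto\theta(t_c+\ve)$ is regularly varying at $0$ with index $\frac5{36}$.
\end{enumerate}

\subsection{Percolation in the half-plane}

We start with a half-plane form of Kesten's differential inequality \cite{Ke87}.

\begin{lemma}\label{lem:russo}
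For $t\in[t_c,t_c+1]$ and $2m\le n\le\ell(t)$, we have $\pi_t^+(m,n)\le e^{C(t-t_c)n^{3/4}}\pi_{t_c}^+(m,n)$.
\end{lemma}

\begin{proof}
Let $s\in[t_c,t]$. Consider a vertex $u\in A^+(m,n)$ at distance of order $j$ from the boundary of this half-annulus, and of order $k\ge j$ from its nearest corner. There are at most $Cjk$ such vertices for each dyadic pair $(j,k)$.

If $u$ is pivotal for $\cA_s(m,n)$, the following occur in disjoint regions: four alternating arms from $u$ to distance $cj$; three alternating arms in a half-plane between the radii $Cj$ and $ck$; and open crossings of $A^+(m,|u|/2)$ and $A^+(3|u|,n)$. Russo's formula, (iv) and \eqref{eq:qm} give
\[
\frac{d}{ds}\log\pi_s^+(m,n)\le C\sum_{j\le k\le 2n\text{ dyadic}}jk\cdot j^{-5/4}(j/k)^2\le Cn^{3/4}.\qedhere
\]
\end{proof}

Together with (i), (ii) and (iv), this gives, for $1\le m\le n$ and with $\ell=\ell(t)$,
\begin{equation}\label{eq:hp}
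\pi_t^+(m,n)\asymp\Big(\frac{m\wedge\ell}{n\wedge\ell}\Big)^{1/3}\quad(t\ge t_c),
\qquad
\pi_t^+(1,n)\le C(n\wedge\ell)^{-1/3}e^{-cn/\ell}\quad(t<t_c).
\end{equation}

The next two lemmas are used only for Theorem~\ref{thm:2}. The first is a standard coupling, in the spirit of \cite{Ke86,GPS13,Ca}.

\begin{lemma}\label{lem:coupling}
Let $t\in[t_c,t_c+1]$ and $2\le m,m'\le k<k'\le n$.
\begin{enumerate}[(a)]
\item The laws of the $t$-open configuration in $\HH\cap H_k$ given $\cA_t(2,k')$ and given $\cA_t(2,n)$ are at total variation distance at most $C(k/k')^c$.
\item $\big|\PP(\cA_t(m,n)\mid\cA_t(m,k'))-\PP(\cA_t(m',n)\mid\cA_t(m',k'))\big|\le C(k/k')^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample the two conditioned configurations and an unconditioned one $\omega$ vertex by vertex, using the same uniform variable for all three at each step. By the Harris inequality, both conditioned configurations dominate $\omega$. By (i), $\omega$ has an open half-circuit in $A^+(k+1,k'-1)$ with probability at least $1-C(k/k')^c$.

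For (a), explore from the outside, so as to reveal exactly the vertices on and outside the outermost such half-circuit $Q$. It is open in all three configurations. Both conditionings then reduce to the event that $Q$ is connected to $\partial H_2$, so the two configurations agree inside $Q$.

For (b), explore from the inside up to the innermost $Q$. Both conditionings reduce to the event that $Q$ is connected to $\partial H_{k'}$. Both target events reduce to the event that $Q$ is connected to distance $n$.
\end{proof}

The second lemma is a half-plane counterpart of \cite[Proposition 2.8]{BKN}.

\begin{lemma}\label{lem:thetaplus}
There is $A\in(0,\infty)$ such that $\pi^+_{t_c+\ve}(2,\infty)\sim A\ve^{4/9}$ as $\ve\searrow0$.
\end{lemma}

\begin{proof}
Let $t=t_c+n^{-3/4}$ and $\delta\in(0,1)$. Then
\[
n^{1/3}\pi_t^+(2,\infty)=n^{1/3}\pi_{t_c}^+(2,\delta n)\cdot\frac{\pi_t^+(2,\delta n)}{\pi_{t_c}^+(2,\delta n)}\cdot\PP\big(\cA_t(2,\infty)\mid\cA_t(2,\delta n)\big).
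\]
By Lemma~\ref{lem:coupling}(b), for every $\delta'<\delta$ the last factor is within $C(\delta'/\delta)^c$ of $\pi_t^+(\delta'n,\infty)/\pi_t^+(\delta'n,\delta n)$. This ratio converges as $n\to\infty$, by (v) and (ii). So the last factor converges.

The proof of Lemma~\ref{lem:coupling} does not use the shape of the outer boundary. The same argument at time $t_c$ thus shows that the probability of $\cA_{t_c}(2,\delta n)$, given an arm to the Euclidean half-circle of radius $\delta n/2$, converges. By (iv), the first factor converges.

The middle factor is $1+O(\delta^{3/4})$ by Lemma~\ref{lem:russo}. Since $\delta$ is arbitrary, the left-hand side converges. The limit is positive and finite by \eqref{eq:hp}.
\end{proof}

\section{Fuses}\label{sec:fuses}

We now turn to the process in $H_N$, and we write $\PP$ for $\PP_N$. The \emph{depth} of $v$ is $N-|v|$. Near a side of $H_N$, we use coordinates in which this side lies on the axis and $H_N\subseteq\HH$. We often use the following fact: once a connected set is occupied, the first fire that meets it or is adjacent to it burns all of it.

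For $v\in\partial H_N$, let $S_v$ be the first time after $T_v$ at which a neighbor of $v$ is ignited, with $S_v=T_v$ if $\zeta=\infty$. Then $v$ is burnt by time $S_v$. Recall that $z=\min(\zeta,1)$. The density of $S_v$ is at most $3z$, and it is at least $cz$ on $[t_c,t_c+1]$. The variables $S_v$ and $S_{v'}$ are independent if $|v-v'|\ge2$.

A fire at time $s$ is $s$-open and contains a vertex $v\in\partial H_N$ with $S_v=s$. We say that it \emph{starts from} $v$. It is contained in $H_{R_v}(v)$, where $R_v$ is the largest distance from $v$ reached by an $S_v$-open path from $v$ in $H_N$. The following is a sharp form of \cite[Lemma 3.1]{BN}.

\begin{lemma}\label{lem:radius}
For $v\in\partial H_N$, $n\ge1$ and $\ve\in[0,1]$,
\[
\PP(S_v\le t_c+\ve,\ R_v\ge n)\le Cz\big(n^{-13/12}+\ve^{13/9}\big).
\]
\end{lemma}

\begin{proof}
The probability is at most $3z\int_0^{t_c+\ve}\pi_s^+(1,n)\,ds$. We apply \eqref{eq:hp}. The times with $|s-t_c|\le n^{-3/4}$ contribute at most $Cn^{-3/4-1/3}$ to the integral. The earlier ones contribute at most $C\int_0^\infty u^{4/9}e^{-cnu^{4/3}}du\le Cn^{-13/12}$. The later ones contribute at most $C\int_0^\ve u^{4/9}du$.
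\end{proof}

Set $\gamma=\frac{24}{25}$, so that $\frac{13}{12}\gamma=\frac{26}{25}>1$. By Lemma~\ref{lem:radius}, fires starting from far points $y$ of the axis tend to stay in
\[
D_y=\HH\cap H_{2|y|^\gamma}(y).
\]
We now show that an arm from $0$ can avoid these sets at little cost. Below, $K$ is always so large that $2K^\gamma\le K/100$. A \emph{$K$-barrier} for $\cA_t(m,n)$ is a half-circuit in $A^+(m+1,n/2)$ whose $t$-open vertices all lie in $D_{y_1}\cup D_{y_2}$, for some $y_1<-K$ and $y_2>K$.

\begin{lemma}\label{lem:barrier}
For $t\in[t_c,t_c+1]$, $m\in\{0,2\}$ and all $n$,
\[
\PP\big(\cA_t(m,n)\text{ occurs and has a $K$-barrier}\big)\le CK^{-1/25}\pi_t^+(m,n).
\]
\end{lemma}

\begin{proof}
Let $A_y$ be the half-annulus centered at $y$ with radii $2|y|^\gamma+1$ and $|y|/4$. Call $y$ \emph{pinched} if $A_y$ has two open crossings that are not connected by an open path in $A_y$. In that case $A_y$ has three alternating crossings.

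Suppose that $K<|y|\le0.6n$ and that an open crossing of $A^+(m,n)$ visits $D_y$. It crosses $A_y$ before its first visit and after its last one. If $y$ is not pinched, we can therefore reroute it inside $A_y$ so that it avoids $D_y$. Every crossing meets every barrier, and $A_{y_2}$ is disjoint from $D_{y_1}$. So on the event in the lemma, some $y$ with $K<|y|\le0.6n$ is pinched.

Split the points with $k<|y|\le2k$ into at most $Ck^{1-\gamma}$ intervals of length $k^\gamma$. If an interval contains a pinched point, there are three alternating arms around its center between the radii $6k^\gamma$ and $k/5$. These arms lie in $\{k/2<|v|<3k\}$. By \eqref{eq:3arm} and \eqref{eq:qm}, this happens together with $\cA_t(m,n)$ with probability at most $Ck^{2\gamma-2}\pi_t^+(m,n)$. Summing over the intervals and over $k=K,2K,4K,\dots$ gives the result.
\end{proof}

Let $U_K=\bigcup_{|y|>K}D_y$. Given $h$, a \emph{leg} at $x\in\ZZ$ is a path in $[x-h,x+h]\times[1,4h]$, from $(x,1)$ to row $4h$, that avoids $(x,1)+U_K$.

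\begin{lemma}\label{lem:leg}
If $K$ is large enough, then for all large $h$ and $t\in[t_c,t_c+1]$, there is a $t$-open leg at $x$ with probability at least $c(h\wedge\ell(t))^{-1/3}$.
\end{lemma}

\begin{proof}
Translate $(x,1)$ to $0$. Let $U^-$ be the union of the negative half-axis and the left half of $U_K$, and define $U^+$ symmetrically. Every half-circuit contains a piece from $U^-$ to $U^+$ whose interior avoids both sets. We can extend this piece to the axis inside at most two sets $D_{y_1},D_{y_2}$.

Suppose that $\cA_t(0,2h)$ occurs, but that no open path in $\HH\setminus U_K$ joins $0$ to $\partial H_{h/2}$. By duality, some half-circuit in $A^+(1,h/2)$ has all its open vertices in $U_K$. Its extended piece is a $K$-barrier. For $K$ large, Lemma~\ref{lem:barrier} thus shows that an open path in $\HH\setminus U_K$ joins $0$ to $\partial H_{h/2}$ with probability at least $\frac12\pi_t^+(0,2h)$.

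Ask also for an open half-circuit in $A^+(h/4,h/3)$, and for an open vertical crossing of $[-h/16,h/16]\times[h/16,4h]$. By (i) and the Harris inequality, this costs a constant factor. The arm and the vertical crossing both avoid $U_K$, so both meet the interior of the piece of this half-circuit. Together they contain a leg, and we conclude by \eqref{eq:hp}.
\end{proof}

An \emph{$h$-column} at $x_0\in\partial H_N$ is a burnt path in $H_{11h}(x_0)$ from depth $1$ to depth $2h$.

\begin{proposition}\label{prop:fuse}
Let $h$ be larger than a universal constant, and let $x_0\in\partial H_N$ be at distance at least $100h$ from the corners. For $\ve\in[h^{-3/4},1]$, there is an event of probability at least
\[
c\min\big(1,zh\ve^{13/9}\big),
\]
determined by the births and ignitions in $H_{26h}(x_0)$, on which there is an $h$-column at $x_0$ at time $t_c+\ve$.
\end{proposition}

\begin{proof}
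Take $x_0=0$, and set $\mu=zh\ve^{13/9}$. Columns persist in time, so by decreasing $\ve$ we may assume that $\mu\le\mu_0$, a small constant chosen below. The condition $\ve\ge h^{-3/4}$ is preserved for large $h$, since $\frac9{13}<\frac34$. Put $t'=t_c+\ve/2$ and $t=t_c+\ve$.

Consider integers $x_1\in[-6h,-5h]$, $x_2\in[5h,6h]$ and $x_3\in[0,h]$, and let $\rho(y)=\min_i|y-x_i|$. Call the triple \emph{good} if the following hold.
\begin{enumerate}[(a)]
\item There are $t_c$-open legs at $x_1$ and $x_2$, a $t_c$-open horizontal crossing of $[-7h,7h]\times[3h,4h]$, and a $t'$-open leg at $x_3$.
\item $S_{x_3}\in(t',t]$, and every other $y\in\ZZ$ with $\rho(y)\le K$ is $(t_c+1)$-closed.
\item There is a $t_c$-closed half-circuit in $A^+(12h,24h)$. No $y\in[-24h,24h]$ with $\rho(y)>K$ has both $S_y\le t'$ and $R_y\ge\rho(y)^\gamma$.
\end{enumerate}

\emph{Step 1: a good triple produces a column.} Call the union of the first three paths in (a) the \emph{arch}. Call the part of the leg at $x_3$ up to its first visit to row $2h$ the \emph{fuse}. By (b) and (c), a fire that starts from some $y\in[-24h,24h]$ by time $t'$ stays in $H_{\rho(y)^\gamma}(y)$, with $\rho(y)>K$. It therefore misses the arch, the fuse and $x_3$. Up to time $t_c$, all other fires are stopped by the closed half-circuit. Hence the arch is occupied at time $t_c$.

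If a fire meets the arch by time $t$, the whole arch burns, and we have a column. Otherwise the arch and the vacant vertices $x_1,x_2$ shield the fuse and $x_3$ from all fires that start outside $[-24h,24h]$. Then at time $t'$ the fuse is occupied and $x_3$ is not burnt. The vertex $x_3$ is adjacent to the fuse, and it burns by time $S_{x_3}\le t$. So the fuse is burnt by time $t$, and we again have a column.

\emph{Step 2: first moment.} By Lemma~\ref{lem:leg} and the Harris inequality, (a) has probability at least $ch^{-2/3}\ve^{4/9}$. It is independent of the pair (b), (c), because legs avoid the axis and the balls $H_{\rho(y)^\gamma+1}(y)$. The event (b) has probability at least $c(K)z\ve$.

Conditioning on (b) does not affect the closed half-circuit, which exists with probability at least some $c_0>0$. For $\rho(y)>K$, it does not affect $S_y$, and it can only make $\{S_y\le t',R_y\ge\rho(y)^\gamma\}$ less likely. By Lemma~\ref{lem:radius},
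\[
\PP\big(\text{(c)}\mid\text{(b)}\big)\ge c_0-CK^{-1/25}-C\mu\ge c_0/2,
\]
once $K$ is fixed large and $\mu_0$ small. The number $X$ of good triples thus satisfies $\EE[X]\ge ch^{4/3}\mu$.

\emph{Step 3: second moment.} We keep only the arms from $(x_i,1)$ to distance $h$, and the conditions on $S_{x_3}$ and on the neighbors of $x_3$. The three indices then contribute independent factors.

Let $r=\ve^{-4/3}\le h$. By \eqref{eq:hp}, two points at distance $d\ge1$ both have such an arm with probability at most $Cd^{-1/3}h^{-1/3}$ at time $t_c$, and at most $C(d\wedge r)^{-1/3}r^{-1/3}$ at time $t'$. Indeed, they have separate arms to distance $d/3$, and there is an arm between the radii $2d$ and $h$.

So each of the indices $1$ and $2$ contributes at most $Ch^{4/3}$. For the index $3$, adjacent choices are incompatible, and non-adjacent ones have independent times $S$. It contributes at most
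\[
Chz\ve r^{-1/3}+Ch^2(z\ve)^2r^{-2/3}=C(\mu+\mu^2).
\]
Hence $\EE[X^2]\le Ch^{8/3}\mu$, and $\PP(X>0)\ge\EE[X]^2/\EE[X^2]\ge c\mu$.
\end{proof}

\section{Forest fire with boundary ignitions}\label{sec:ff}

\subsection{Setting and notations}

Throughout this section, $N$ is larger than a universal constant, except where stated. Let $\eta=10^{-4}$ and
\[
h_0=N^{1-\eta},\qquad h_1=N^{35/36},\qquad w=h_1N^\eta,\qquad r_i=h_iN^{-\eta},
\]
\[
t_i^\pm=t_c\pm r_i^{-3/4}\quad(i=0,1),\qquad t_*=t_c+N^{-1/4}.
\]
Then $t_0^+<t_1^+<t_*$ and $\ell(t_i^\pm)=r_i$.

Let $\sigma_N\in(0,\infty]$ be the first time at which a fire reaches depth $2h_0$. Let $\cB$ be the event that some fire reaches depth $h_0$ by time $t_0^+$. Both are determined by the ignitions and by the births at depth at most $2h_0$, so they are independent of the births in $H_{N/2}$.

We apply Lemma~\ref{lem:radius} at every boundary vertex, and Proposition~\ref{prop:fuse} with $h=h_0$ at $cN^\eta$ well-separated points. This gives, for $\ve\in[h_0^{-3/4},1]$,
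\begin{align}
\PP(\cB)&\le CzN^{-1/13},\label{eq:B}\\
\PP(\sigma_N\le t_c+\ve)&\le CN^{-1/13}+CzN\ve^{13/9},\label{eq:early}\\
\PP(\sigma_N>t_c+\ve)&\le\exp\big(-c\min(N^\eta,zN\ve^{13/9})\big).\label{eq:late}
\end{align}

Let $\cG$ be the event that the following hold.
\begin{enumerate}[(G1)]
\item For $i=0,1$, all $t_i^+$-closed paths and all $t_i^-$-open paths in $H_N$ have diameter less than $h_i/2$.
\item Within distance $N/4$ of the midpoint of the bottom side, a $t_0^+$-closed path joins $\partial H_N$ to depth $r_0$. The same is true for the top side.
\item If $z\ge N^{-1/2}$: we have $\sigma_N\le t_*$, and at time $t_*$ every interval of length $w/10$ in a side of $H_N$ contains a point with an $h_1$-column.
\end{enumerate}
Then $\PP(\cG^c)\le Ce^{-cN^\eta}$. Indeed, (G1) follows from (ii), and (G2) from (i) applied in $cN/r_0$ disjoint boxes. For (G3) we use \eqref{eq:late} and Proposition~\ref{prop:fuse}, noting that $zh_1N^{-13/36}\ge1$.

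On $\cG$, there is for $i=0,1$ a $t_i^+$-open circuit $\cO_i$ around $0$ with depths in $[h_i,2h_i]$.

\subsection{Early fires}

\begin{proposition}\label{prop:earlyfire}
If $z\ge N^{-1/2}$, then $\PP(\cB,\ 0\text{ burns after time }t_*)\le CN^{-1/10}$.
\end{proposition}

\begin{proof}
We work on $\cG\cap\cB$. Let $F$ be a fire that reaches depth $h_0$ at a time $s\le t_0^+$. By (G1), $s>t_0^-$.

\emph{Step 1: there is no second large fire.} Suppose that two fires reach depth $h_1$ by time $t_1^+$. By (G1), they start from distinct vertices $v,v'$ with $S_v,S_{v'}\in[t_1^-,t_1^+]$. They contain disjoint $t_1^+$-open arms, from neighbors of $v$ and $v'$ to distance $h_1$, which avoid $v$ and $v'$.

Given $S_v$ and $S_{v'}$, these arms exist with probability at most $Cr_1^{-2/3}$, by the BK inequality and \eqref{eq:hp}. Summing over non-adjacent and adjacent pairs, we bound the probability of two such fires by
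\[
CN^2r_1^{-3/2-2/3}+CNr_1^{-3/4-2/3}\le CN^{-\frac{23}{216}+3\eta}\le CN^{-1/10}.
\]
From now on, we assume that $F$ is the only fire to reach depth $h_1$ by time $t_1^+$. We also assume that $0$ burns after $t_*$. Then there is a path $P$ from $0$ to $\partial H_N$ that avoids all vertices burnt by time $t_*$, and in particular avoids $F$.

\emph{Step 2: a short gate.} We claim that there is an arc $J$ of $\cO_1\setminus F$ such that $F\cup J$ meets every path from $0$ to $\partial H_N$. If $F$ misses $\cO_1$, take $J=\cO_1$. Otherwise, close each arc of $\cO_1\setminus F$ into a loop by a path in the connected set $F$. As a cycle, $\cO_1$ is the sum of these loops and of a closed walk in $F$. The latter has winding number $0$ around the origin, because it avoids $P$. So one of the loops has a nonzero winding number, which proves the claim.

The path $P$ must meet $J$. Since $J$ is occupied at time $t_1^+$, no vertex of $J$ is burnt at time $t_*$. By (G3), the $h_1$-columns cut the strip of depths $[h_1,2h_1]$ into pieces of diameter less than $w$. Hence $J$ has diameter less than $w$.

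\emph{Step 3: a closed arm.} Let $\Omega$ be the component of $0$ in $H_N\setminus(F\cup J)$. It does not meet $\partial H_N$. Let $\hat\Omega$ be $\Omega$ with its holes filled, and let $\Delta$ be the inner vertex boundary of $\hat\Omega$. Since $\TT$ is a triangulation, $\Delta$ is connected. Its vertices belong to $\Omega$ and are adjacent to $F\cup J$.

The path $P$ leaves $\hat\Omega$ through $J$, so $\Delta$ has a vertex at depth at most $2h_1+1$. One of the two paths in (G2) avoids $J$. It also avoids $F$, since it is $s$-closed. As it meets $\partial H_N$, it lies outside $\hat\Omega$. Thus $\hat\Omega$ contains $0$ but not all of $H_{N-r_0}$, and so $\Delta$ has a vertex at depth at least $r_0$.

It follows that $\Delta$ contains a path $\beta$ from depth $2h_1+2$ to depth $r_0$, which stays at depth at least $2h_1+2$. The vertices of $\beta$ are adjacent to $F$ and not in $F$. They were not burnt before time $s$, by Step 1. So $\beta$ is $s$-closed.

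\emph{Step 4: three arms.} Fix a set of at most $CN/w$ vertices of $\partial H_N$ such that every vertex of $\partial H_N$ is within distance $w$ of one of them. One of them, $y$, is within distance $2w$ of the first vertex of $\beta$. Take coordinates with $y=0$ and $H_N\subseteq\HH$.

Let $4w\le a<b\le r_0$ be such that $A^+(a,b)$ avoids $J$. The path $\beta$ contains a crossing of $A^+(a,b)$. Any path in $A^+(a,b)$ from this crossing to the axis meets $\partial H_N$. It therefore leaves $\Omega$, and so it meets $F$. By duality, $F$ contains a crossing of $A^+(a,b)$ on each side of the closed one. We thus have three alternating crossings at time $s$.

Let $v$ be a vertex from which $F$ starts, so that $s=S_v$. There is also an $s$-open arm from a neighbor of $v$ to distance $w$ from $v$. Divide the range $[4w,r_0]$ of radii around $y$ into dyadic scales. Each of $J$ and $H_w(v)$ meets at most two consecutive scales. After deleting those, we are left with at most three disjoint half-annuli, each with three alternating crossings.

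Fix $v$, $y$ and the deleted scales, and condition on $S_v=s\in[t_0^-,t_0^+]$. By \eqref{eq:hp} and \eqref{eq:3arm}, all these arms exist with probability at most $Cw^{-1/3}(w/r_0)^2$. There are at most $C\log N$ choices for the scales met by $J$. The union bound gives
\[
CN\,r_0^{-3/4}\cdot\frac Nw\,\log N\cdot w^{-1/3}\Big(\frac w{r_0}\Big)^2\le CN^{-\frac{11}{108}+7\eta}\le CN^{-1/10}.\qedhere
\]
\end{proof}

We can now express the burning probability through $\sigma_N$. Let $\theta_N(t)$ be the probability that a $t$-open path joins $0$ to $\partial H_{N/2}$, and set $\theta_N(\infty)=0$.

\begin{proposition}\label{prop:reduction}
Uniformly in $\zeta$, we have $\PP(\tau_N\ne\sigma_N)\le CN^{-1/13}$ and
\[
\big|\PP(0\text{ is eventually burnt})-\EE[\theta_N(\sigma_N)]\big|\le CN^{-1/10}.
\]
\end{proposition}

\begin{proof}
Let $E$ be the event that $\sigma_N<\infty$ and that a $\sigma_N$-open path joins $0$ to $\partial H_{N/2}$. By independence, $\PP(E)=\EE[\theta_N(\sigma_N)]$.

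On $\cG\cap\cB^c$, the circuit $\cO_0$ is occupied at time $t_0^+$. By (G1), a $t_0^+$-open path in its interior connects it to a $t_0^+$-open circuit around $0$ in $H_{N/2}\setminus H_{N/4}$. Nothing inside $\cO_0$ burns before or after $\cO_0$ does. When $\cO_0$ burns, so does every open path attached to it from the inside. Hence $\tau_N$ and $\sigma_N$ both equal the burning time of $\cO_0$, and $0$ burns if and only if $E$ occurs. With \eqref{eq:B}, this proves the first claim.

It remains to bound $\PP(\cB\cap E)$ and $\PP(\cB,\ 0\text{ burns})$. If $z<N^{-1/2}$, then \eqref{eq:B} suffices. Otherwise, by (G3) and Proposition~\ref{prop:earlyfire}, both are at most $\PP(\cB)\theta_N(t_*)+CN^{-1/10}$. By (iii), $\theta_N(t_*)\le C\pi_1(N^{1/3})\le CN^{-1/30}$. Since $\frac1{13}+\frac1{30}>\frac1{10}$, we are done.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

\begin{proof}
If $N$ is bounded or $zN<1$, only a constant lower bound is needed. For bounded $N$, the origin burns if all of $H_{N-1}$ is born before any vertex of $\partial H_N$. For $zN<1$, it burns if there is no ignition before time $t_c+1$ and a $(t_c+1)$-open path joins it to $\partial H_N$. Both events have probability bounded below.

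Now let $N$ be large and $zN\ge1$. Set $\ve_N=(zN)^{-9/13}\in[N^{-9/13},1]$, so that $\ell(t_c+\ve_N)=M$. Since $\pi_1(M)\ge N^{-5/52-o(1)}$, the error in Proposition~\ref{prop:reduction} is $o(\pi_1(M))$. It is therefore enough to show that $\EE[\theta_N(\sigma_N)]\asymp\pi_1(M)$.

By \eqref{eq:early} and \eqref{eq:late}, there is a universal $a>0$ such that $\PP(a\ve_N<\sigma_N-t_c\le\ve_N)\ge c$. By (iii), $\theta_N(t_c+a\ve_N)\ge c\pi_1(M)$. This gives the lower bound.

For the upper bound, let $Y$ be $(\sigma_N-t_c)/\ve_N$ truncated to the interval $[1,1/\ve_N]$. By (iii) and \eqref{eq:late},
\begin{equation}\label{eq:UI}
\theta_N(\sigma_N)\le CY\pi_1(M)\qquad\text{and}\qquad\EE[Y^2]\le C.
\end{equation}
For the second bound, we used that $Y\le N$ and $\PP(Y>x)\le e^{-cx^{13/9}}+e^{-cN^\eta}$ for $x\ge1$. This completes the proof.
\end{proof}

\section{The time of the giant fire}\label{sec:limit}

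In this section $\zeta$ is fixed, and constants may depend on it. We fix $0<a<x$, and we set
\[
I=\big(t_c+aN^{-9/13},\ t_c+xN^{-9/13}\big],\qquad n=N^{19/20}.
\]
For $s\in I$ we have $\ell(s)\ll n\ll h_0$, each time by a power of $N$. We will show that whether an ignition at a time in $I$ causes the giant fire is decided by a long arm and a local event.

\subsection{Regular sparks}

If $\zeta<\infty$, a \emph{spark} is a pair $(u,s)$ such that $u$ is ignited at time $s$. Its \emph{seed} is the set of neighbors of $u$ in $H_N$. If $\zeta=\infty$, a spark is a pair $(u,T_u)$ with $u\in\partial H_N$, and its seed is $\{u\}$. Each fire is caused by a spark.

Sparks at $u$ have intensity $\varphi(s)\,ds$, where $\varphi(s)=\zeta$ in the first case and $\varphi(s)=e^{-s}$ in the second. Given a spark at $(u,s)$, the other births and ignitions keep their law. In this subsection, $\PP$ denotes this conditional law.

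We only consider \emph{admissible} sparks: those with $s\in I$ and $u$ at distance at least $10h_0$ from the corners. We choose coordinates in which the seed is $\{0,1\}$ or $\{0\}$. The spark is \emph{active} if $\cA:=\cA_s(2,20n)$ occurs. By Lemma~\ref{lem:thetaplus} and (ii), uniformly in $s\in I$,
\begin{equation}\label{eq:active}
\PP(\cA)\sim A(s-t_c)^{4/9}.
\end{equation}

The spark is \emph{$(K,\delta,K')$-quiet} if there is no other spark in $H_{K+1}$ during $[t_c-\delta,s]$, and $A^+(K+2,K')$ contains a $(t_c-\delta)$-closed half-circuit. In that case, all earlier fires starting from $[-K,K]$ occur before time $t_c-\delta$ and lie in $H_{K'}$.

Given constants $K_1<K_2<K_3<K_4$ and $\delta_1,\delta_2>0$, the spark is \emph{regular} if the following hold.
\begin{enumerate}[(R1)]
\item No $y\in\ZZ$ with $K_1<|y|\le10n$ has both $S_y\le s$ and $R_y\ge|y|^\gamma$.
\item There is no $K_1$-barrier for $\cA$.
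\item The spark is $(K_1,\delta_1,K_2)$-quiet.
\item There is an $s$-open half-circuit in $A^+(2K_2,K_3)$.
\item The spark is $(4K_3,\delta_2,K_4)$-quiet.
\end{enumerate}

\begin{lemma}\label{lem:regular}
For each $\xi>0$, these constants can be chosen independently of $a$ and $x$ so that, for $N$ large, every admissible spark satisfies $\PP(\text{regular}\mid\cA)\ge1-\xi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:radius} and \eqref{eq:qm}, (R1) fails with conditional probability at most $CK_1^{-1/25}+O(n/N)$. By Lemma~\ref{lem:barrier}, (R2) fails with conditional probability at most $CK_1^{-1/25}$. We fix $K_1$ large.

If an event $G$ is determined in $H_k$, then $\PP(G\mid\cA)\le Ck^{1/3}\PP(G)$ by \eqref{eq:hp}. With (ii), it follows that for $K'\ge4K$,
\[
\PP\big(\text{not $(K,\delta,K')$-quiet}\mid\cA\big)\le CK^{4/3}(\delta+s-t_c)+C(K')^{1/3}e^{-cK'\delta^{4/3}}.
\]
Given $K$, we make this small by choosing first $\delta$ and then $K'$. This fixes $\delta_1$ and $K_2$. By (i) and the Harris inequality, (R4) fails with conditional probability at most $C(K_2/K_3)^c$, which fixes $K_3$. Finally we choose $\delta_2$ and $K_4$ in the same way as $\delta_1$ and $K_2$.
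\end{proof}

Run the forest fire process in $\HH\cap H_{K_4}$, with sparks only along the axis, up to time $t_c-\delta_2$. Let $Z$ be its burnt set. Let $\cE$ be the event that an $s$-open path in $\HH\setminus Z$ joins the seed to $\partial H_{3K_3}$. This event is local. We call a spark \emph{successful} if $\cA\cap\cE$ occurs.

\begin{lemma}\label{lem:local}
Consider a regular admissible spark, and let $F$ be the fire it causes, possibly empty. Assume that all earlier fires have diameter less than $n$, and that all $s$-closed paths in $H_N$ have diameter less than $n/4$. Then, for $N$ large:
\begin{enumerate}[(a)]
\item $F$ reaches $\partial H_{3K_3}$ if and only if $\cE$ occurs;
\item if $F$ reaches $\partial H_{3K_3}$, then it reaches depth $2h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (R1) and the bound on diameters, the earlier fires that meet $H_{3K_3}$ start from $[-4K_3,4K_3]$. By (R5), they occur before time $t_c-\delta_2$, inside a half-circuit that is still vacant. Up to that time, the true process and the local one agree inside this half-circuit. So just before time $s$, the burnt part of $H_{3K_3}$ is $Z\cap H_{3K_3}$.

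(b) Let $o$ be a vertex of $F$ in the seed, and suppose that $F$ does not reach depth $2h_0$. Consider the configuration at the instant when $F$ is about to burn, in the box $\Lambda=[-2h_0,2h_0]\times[0,2h_0]$. No occupied path in $\Lambda$ joins $o$ to the top side. Removing $o$ and the top side from the boundary of $\Lambda$ leaves a left arc and a right arc. By duality, these arcs are joined by a path whose vertices are $s$-closed or burnt.

Every earlier fire that meets $\Lambda$ contains a vertex of the axis other than $o$. Let $\mathcal L$ be the union of the left arc and of the earlier fires that meet the axis to the left of $o$. Define $\mathcal R$ symmetrically. The dual path has a piece from $\mathcal L$ to $\mathcal R$ whose interior avoids both sets, and is therefore $s$-closed. By the bounds on diameters, the ends of this piece are within distance $3n$ of the line $\{0\}\times\ZZ$. In particular they are not on the vertical sides of $\Lambda$.

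We extend the piece to the axis through at most two earlier fires. This gives a path $\beta\subseteq H_{4n}$ that joins the axis on the left of $o$ to the axis on the right of $o$. It consists of a closed path, possibly empty, and of at most one piece of an earlier fire at each end. It avoids $F$, so it surrounds $F$. By (R1) and (R3), each of these two fires lies in $H_{K_2}$, or in some $D_y$ with $|y|>K_1$.

If $\beta$ avoids $H_{K_2}$, it is thus a $K_1$-barrier for $\cA$, contrary to (R2). So $\beta$ meets $H_{K_2}$. If one of the two fires meets $H_k$, with $k\ge K_2$, then it lies in $H_{1.1k}$. Hence the closed part of $\beta$, if it is nonempty, meets $H_{1.1K_2+1}$, and it lies inside the open half-circuit of (R4). It follows that $\beta\subseteq H_{2K_3}$. Therefore $F\subseteq H_{2K_3}$, which proves (b).
\end{proof}

\begin{lemma}\label{lem:q}
For each choice of the constants, there is $q\in[0,1]$, independent of $a$ and $x$, such that $\PP(\cE\mid\cA)\to q$ uniformly in $s\in I$.
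\end{lemma}

\begin{proof}
Given the $s$-open configuration, the remaining randomness in the births and ignitions is independent of $\cA$. So Lemma~\ref{lem:coupling}(a) shows that $\PP(\cE\mid\cA)$ is within $C(K_4/k)^c$ of $\PP(\cE\mid\cA_s(2,k))$, for any fixed $k>K_4$. The latter involves finitely many vertices, and it converges as $s\searrow t_c$. Letting $k\to\infty$ gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

\begin{proof}
Fix $\xi>0$ and the constants of Lemma~\ref{lem:regular}. Consider the following three conditions.
\begin{enumerate}[(1)]
\item Every fire of diameter at least $n$ that occurs by time $t_c+xN^{-9/13}$ is caused by an admissible spark.
\item At all times in $I$, all closed paths in $H_N$ have diameter less than $n/4$.
\item Every active admissible spark is regular.
\end{enumerate}
By Lemma~\ref{lem:radius}, (1) fails with probability at most $Ca^{13/9}+o(1)$. Here we use that $Nn^{-13/12}\to0$, and that only $o(N)$ vertices are near the corners. By (ii), (2) fails with probability $o(1)$. By \eqref{eq:active} and Lemma~\ref{lem:regular}, a first moment bound shows that (3) fails with probability at most $C\xi x^{13/9}$.

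Assume (1)--(3). Consider the first admissible spark, if there is one, that is successful or causes a fire of diameter at least $n$. All earlier fires have diameter less than $n$. If this spark causes such a fire, then it is active, since otherwise a closed half-circuit would surround the fire, contrary to (2). It is then successful by Lemma~\ref{lem:local}(a). So the spark is successful in both cases, and by Lemma~\ref{lem:local} its fire reaches depth $2h_0$. We conclude that $\sigma_N\le t_c+xN^{-9/13}$ if and only if some admissible spark is successful.

Let $V_u$ be the indicator that there is a successful admissible spark at $u$. There are $(6+o(1))N$ possible positions $u$. Two active sparks at the same position contribute $o(1/N)$. So \eqref{eq:active} and Lemma~\ref{lem:q} give
\[
\sum_u\EE[V_u]\longrightarrow\kappa_\xi\big(x^{13/9}-a^{13/9}\big),\qquad\text{where }\kappa_\xi=6\cdot\tfrac9{13}\,\varphi(t_c)Aq .
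\]
Each $V_u$ is determined within distance $21n$ of $u$. As in Step 3 of the proof of Proposition~\ref{prop:fuse}, for $|u-u'|=d\ge1$ we have
\[
\EE[V_uV_{u'}]=O\Big(N^{-18/13}\big(d\wedge N^{12/13}\big)^{-1/3}N^{-4/13}\Big).
\]
Hence the sums of $\EE[V_u]\EE[V_{u'}]$ and of $\EE[V_uV_{u'}]$ (with $u\ne u'$ in the second) over $|u-u'|\le50n$ are $O(n/N)$. The Chen--Stein bound \cite[Theorem 1]{AGG} says that these two sums control $|\PP(\sum_uV_u=0)-\exp(-\sum_u\EE[V_u])|$. Letting $N\to\infty$ and then $a\to0$, we obtain
\[
\limsup_{N\to\infty}\Big|\PP\big(\sigma_N>t_c+xN^{-9/13}\big)-e^{-\kappa_\xi x^{13/9}}\Big|\le C\xi x^{13/9}.
\]
The numbers $\kappa_\xi$ are bounded and do not depend on $x$. Let $\xi\to0$ along a sequence on which $\kappa_\xi$ converges to some $\kappa$. This proves \eqref{eq:weibull} with $\sigma_N$ in place of $\tau_N$, and $\kappa>0$ by \eqref{eq:late}. By Proposition~\ref{prop:reduction}, \eqref{eq:weibull} holds for $\tau_N$ as well.

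Thus $X_N=(\kappa N)^{9/13}(\sigma_N-t_c)$ converges in law to a variable $X$ with $\PP(X>y)=e^{-y^{13/9}}$ for $y\ge0$. By (ii) and (vi), uniformly for $y$ in compact subsets of $(0,\infty)$,
\[
\frac{\theta_N\big(t_c+y(\kappa N)^{-9/13}\big)}{\theta\big(t_c+(\kappa N)^{-9/13}\big)}\longrightarrow y^{5/36}.
\]
By \eqref{eq:UI}, these ratios evaluated at $y=X_N$ are bounded in $L^2$. Their expectations therefore converge to
\[
\EE\big[X^{5/36}\big]=\Gamma\Big(1+\frac9{13}\cdot\frac5{36}\Big)=\Gamma\Big(\frac{57}{52}\Big).
\]
With Proposition~\ref{prop:reduction}, this gives the first equivalence in \eqref{eq:equiv}. The second one follows from (vi).
\end{proof}

\end{document}
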